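\documentclass[epj]{webofc}
\usepackage[varg]{txfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Reading time from elementary cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
The phases of a set of cycles can label the instants of time. We determine how reliably such labels can be read in quantum mechanics. Pairwise distinguishability of the instants does not control the reading error, but it does so once a few auxiliary two-level cycles are added. With these, the error on the whole time interval is at most the worst error in telling two separated instants apart, up to a term that can be made negligible. This holds for every finite quantum system, mixed or interacting. As a consequence, the least misdating probability of $N$ independent cycles with $d$ harmonics is $4^{-(d-1)N+o(N)}$, when the number of instants grows subexponentially. Generic frequencies attain it.
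}
\maketitle

\section{Introduction}

Dolce has proposed to regard every elementary particle as a reference clock, and to identify an instant with the combination of the phases of all these clocks, as in a calendar \cite{Dolce}. The argument is qualitative and treats the phases as exactly known. Quantum phases can only be estimated, so a calendar has some probability of giving the wrong date. Here we compute that probability, using only ordinary quantum mechanics in one inertial frame.

Later work has approached the question from three sides. Recurrence bounds say how soon a label can repeat \cite{KO,GS}, but they provide no measurement. The quantum Chinese remainder clock \cite{CRT} is an explicit calendar of long range, whose failure probability falls as an inverse cube of the number of levels. The closest work is that of Meyer, Khatri, Stilck Fran\c{c}a, Eisert and Faist \cite{Meyer}. For many copies of a clock they bound the error exponent by the least Chernoff distance between two separated instants, and they attain this bound for commuting states. For finitely many hypotheses the pairwise bound is attained in general \cite{Li,CL}. Those theorems do not cover a continuous time axis, and the states of a freely evolving clock do not commute.

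We show that on a continuous axis the pairwise bound can fail by an exponential factor, and that a sublinear number of additional cycles always restores it (Theorem~\ref{read}). This yields the exact error exponent of a calendar of independent cycles, optimized over frequencies, states and measurements (Theorem~\ref{best}). To our knowledge both results are new.

\section{Elementary cycles}

We set $\hbar=1$ and use natural logarithms. A \emph{cycle with $d$ harmonics} has Hamiltonian $\omega\hat n$, where $\omega$ is real and $\hat n$ has the simple eigenvalues $0,\dots,d-1$. Cycles are \emph{independent} if they do not interact and their joint state is separable.

More generally, consider a finite-dimensional system with Hamiltonian $H$ and states $\rho_t=e^{-iHt}\rho e^{iHt}$. The instant $t$ lies in a span $[0,T]$ and must be read with tolerance $\tau$. The number of instants is measured by $L=T/\tau$, and we assume $L>2$. The \emph{misdating probability} is
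\[
\eps=\inf_{\rm measurements}\ \sup_{0\le t\le T}\ \Pr{}_t\bigl(|\hat t-t|>\tau\bigr),
\]
where $\hat t$ is the outcome. Collective measurements are allowed.

The least error in deciding between two equally likely instants a time $u$ apart is $p(u)=\frac12-\frac14\|\rho-\rho_u\|_1$. A reading of time decides between $0$ and $u$ whenever $u>2\tau$. This gives the standard two-point bound \cite{Meyer}
\begin{equation}\label{two}
\eps\ge p(u),\qquad 2\tau<u\le T .
\end{equation}
Let $\lambda_i$ and $|i\rangle$ be the eigenvalues and eigenvectors of $\rho$. We use the inequalities of Nussbaum and Szko{\l}a \cite{NS} and of Audenaert et al.\ \cite{Aud}:
\begin{equation}\label{ns}
\frac14\sum_{i,k}\min(\lambda_i,\lambda_k)\,|\langle i|e^{-iHu}|k\rangle|^2\le p(u)\le\frac12\min_{0\le s\le1}\Tr\,\rho^{s}\rho_u^{1-s}.
\end{equation}

\section{Time flow and distinguishable instants}

One might expect (\ref{two}) to be nearly an equality at the worst $u$, so that distinct labels could always be read. The edge of the energy spectrum prevents this.

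\begin{proposition}\label{edge}
Let the state be pure. Suppose its lowest occupied energy has probability $w$ and lies at least $\Delta$ below all other occupied energies. If $L>6$ and $\Delta T\ge17\log(8/w)$, then $\eps\ge w/8$.
\end{proposition}

\noindent\emph{Proof.} Take the lowest energy to be zero, and let $\psi^0$ be the corresponding component of the state vector $\psi_t$. Put $m=\lceil\frac12\log(8/w)\rceil\le\log(8/w)$. Average $\psi_t$ over $t=t_0+t_1+\dots+t_m$, with $t_1,\dots,t_m$ independent and uniform on $[0,T/3m]$. Each excited component is multiplied by a number of modulus at most $(6m/\Delta T)^m\le e^{-m}\le\sqrt{w/8}$. The average is therefore within $\sqrt{w/8}$ of $\psi^0$, both for $t_0=0$ and for $t_0=2T/3$.

Take a measurement with worst error $\eps'$, and let $\Pi$ be the effect of the event $\hat t\ge T/2$. Then $\|\Pi^{1/2}\psi_t\|\le\sqrt{\eps'}$ on $[0,T/3]$ and $\|(1-\Pi)^{1/2}\psi_t\|\le\sqrt{\eps'}$ on $[2T/3,T]$. Averaging gives $w=\|\psi^0\|^2\le2(\sqrt{\eps'}+\sqrt{w/8})^2$, so $\eps'\ge w/8$. $\Box$

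\medskip
For example, $N$ sufficiently fast two-level cycles in equal superpositions have $\eps\ge2^{-N}/8$. Section~\ref{calendar} shows that for generic frequencies all their relevant pairwise errors are at most $4^{-N+o(N)}$.

The obstruction is removed by auxiliary cycles, which we call \emph{guard cycles}. They start at $t=0$ in a pure product state, evolve freely, and are measured together with the system.

\begin{theorem}\label{read}
There is an absolute constant $X_0$ with the following property. Let $\rho$ be any state of a finite-dimensional system whose energies lie in an interval of length $S$. Let $X\ge\max(X_0,ST,L)$, and let $K$ be an integer with $1\le K\le X$. After adding at most $2K+25\log_2X$ two-level guard cycles, which depend only on $T$, $X$ and $K$, the misdating probability satisfies
\begin{equation}\label{main}
\eps\le p_*+X^{2-K},\qquad p_*=\max\bigl\{p(u):\ 2\tau-T/X\le u\le T+T/X\bigr\}.
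\end{equation}
Here $p(u)$ is the pairwise error of the system without the guards.
\end{theorem}

No assumption is made on the interactions or the entanglement inside the system.

As a first application, take $n$ copies of a fixed clock, with $T$ and $\tau$ fixed. Let $\xi$ be the minimum over $2\tau\le u\le T$ of its Chernoff distance $-\log\min_s\Tr\,\rho^s\rho_u^{1-s}$. It is finite, because $\Tr\,\rho^s\rho_u^{1-s}\ge\Tr\,\rho\rho_u$ and the latter is a nonzero analytic function of $u$. Choose $X=e^{\sqrt n}$ and $K=2+\lceil(\xi+1)\sqrt n\,\rceil$. The right side of (\ref{ns}) for one copy is continuous in $u$, so (\ref{main}) gives
\[
\eps\le e^{-n\xi+o(n)}\qquad\mbox{with }O(\sqrt n)\mbox{ guard cycles.}
\]
Thus the Chernoff bound of \cite{Meyer} is reached, with this assistance, for every finite-dimensional freely evolving clock, pure or mixed.

\section{The guard cycles}

We now prove Theorem~\ref{read}. The guards provide an energy distribution with no sharp edge. On their own they are an imperfect clock. We show that a joint operation with the system brings them close to an ideal clock, which never errs by more than $\tau$.

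Take $T=1$ and let the spectrum of $H$ lie in $[0,S]$. Thus $S\le X$ and $1/X\le\tau<1/2$. The letter $C$ denotes absolute constants, and $X$ is large. We write $\hat f(u)=\int f(x)e^{-ixu}dx$.

\paragraph{Construction.}
Let $B$ be the power of two with $X^{12}\le B<2X^{12}$. At each frequency $1,2,4,\dots,B/2$ take two cycles in equal superpositions. This is the doubled binary chain used in phase estimation \cite{KD}, and it has at most $25\log_2X$ cycles. After subtracting a constant, its energy takes the integer value $k$ with probability $M(k)$, where
\[
M(x)=B^{-1}\max(0,1-|x|/B).
\]

Add $2K$ cycles of frequency $B$. Half of them have excitation probability $1/X$, and half have $1-1/X$. Their centred energy is $jB$, $|j|\le K$, with a symmetric probability $\nu_j$. This sequence is log-concave, being a convolution of two-point laws. Also $\nu_{K-1}/\nu_K=K(X-1)+K/(X-1)\le X^2$. Hence
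\begin{equation}\label{nu}
X^{-2}\le\nu_{j+1}/\nu_j\le X^2\quad(-K\le j<K),\qquad\nu_{\pm K}\le X^{-K}.
\end{equation}
The guard states $\chi_t$ satisfy $\langle\chi_s|\chi_t\rangle=\Gamma(t-s)$, where
\[
\Gamma(u)=D(u)\sum_j\nu_je^{-ijBu},\qquad D(u)=\frac{\sin^2(Bu/2)}{B^2\sin^2(u/2)}.
\]

\paragraph{An envelope.}
The function $\kappa(v)=(v-\sin v)/v^3$ is entire of exponential type one, and is comparable to $(1+v^2)^{-1}$ on the real line. Put $B'=(K+4)B$. Let $c(x)$ be a constant multiple of $\kappa(x/B')$ such that
\[
\frac{2X^{-K}}{B(1+x^2/B'^2)}\le c(x)\le\frac{CX^{-K}}{B(1+x^2/B'^2)}.
\]
Then $\int c\le CX^{1-K}$, and $\hat c$ is supported in $[-\tau,\tau]$. Define
\[
\varphi(x)=\sum_j\nu_jM(x-jB)+c(x).
\]
We claim that
\begin{equation}\label{env}
\nu_j\le X^{10}B\,\varphi(x)\qquad\mbox{whenever }|x-jB|\le4B .
\end{equation}
If $|x|\le KB$, the sum in $\varphi$ interpolates linearly between two consecutive values $\nu_i/B$. Both indices are within five steps of $j$, so (\ref{nu}) applies. If $|x|>KB$, then $j$ is within four steps of $\pm K$, so $\nu_j\le X^{8-K}$. In that case $|x|\le B'$ and $c(x)\ge X^{-K}/B$.

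\paragraph{Two positive densities.}
Put $m=K+1$, $\eta=1/(2X)$, $\sigma_1=2\tau-\eta$ and $\sigma_2=1+\eta$. For $i=1,2$ define
\[
\Lambda_i(x)=\frac{\sin\sigma_ix}{\pi x}\left(\frac{\sin(\eta x/m)}{\eta x/m}\right)^{m},\qquad
h_i(x)=\sum_{k\in\mathbb Z}M(k)\Lambda_i(x-k).
\]
The transform $\hat\Lambda_i$ is the indicator of $[-\sigma_i,\sigma_i]$ convolved with a probability density on $[-\eta,\eta]$. It takes values in $[0,1]$, equals one for $|u|\le\sigma_i-\eta$, and vanishes for $|u|\ge\sigma_i+\eta$. In particular it equals one for $|u|\le1/X$ and vanishes for $|u|\ge2$.

We have $\hat h_i=D\hat\Lambda_i$ and $\hat M(u)=4\sin^2(Bu/2)/(Bu)^2$. Moreover $|D-\hat M|\le C/B^2$ on $[-2,2]$. Fourier inversion of $\hat h_i-\hat M=(D-\hat M)\hat\Lambda_i-\hat M(1-\hat\Lambda_i)$ gives
\begin{equation}\label{near}
\sup_x|h_i(x)-M(x)|\le CX/B^2 .
\end{equation}
For $|x|\ge2B$, the formula for $\Lambda_i$ gives
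\[
|h_i(x)|\le\frac{2}{\pi|x|}\left(\frac{4mX}{|x|}\right)^m\le\frac{X^{-9m}}{B}\left(\frac{2B}{x}\right)^2 .
\]
If $|j|\le K$ and $|x-jB|\ge2B$, then $4B^2/(x-jB)^2\le5/(1+x^2/B'^2)$, as one sees by separating $|x|\le2B'$ from $|x|>2B'$. Therefore
\begin{equation}\label{tail}
\sum_{j:\,|x-jB|\ge2B}\nu_j|h_i(x-jB)|\le X^{-8}c(x).
\end{equation}

Now set
\[
g(x)=\sum_j\nu_jh_1(x-jB)+c(x),\qquad f(x)=\sum_j\nu_jh_2(x-jB)+c(x).
\]
Apply (\ref{env}) and (\ref{near}) to the at most four terms with $|x-jB|<2B$, and (\ref{tail}) to the others. This shows that $|f-\varphi|$ and $|g-\varphi|$ are at most $(C/X)\varphi$. Hence
\begin{equation}\label{pos}
f\ge\varphi/2>0,\qquad g\ge\varphi/2>0 .
\end{equation}

\paragraph{The real clock and the ideal clock.}
On $[-1,1]$ we have $\hat f=\Gamma+\hat c$. So for $t\in[0,1]$ the vectors $\chi_t\oplus\sqrt{c(x)}\,e^{-ixt}$ have the same inner products as the vectors $\sqrt{f(x)}\,e^{-ixt}$. The correspondence between them is an isometry of their spans. Extend it by sending the orthogonal complement to a separate failure space. Its restriction $J$ to the guards is an isometry, independent of $t$, with
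\begin{equation}\label{iso}
\bigl\|J\chi_t-\sqrt f\,e^{-ixt}\bigr\|^2=\int c .
\end{equation}

The function $g$ is positive and integrable, and $\hat g$ is supported in $[-2\tau,2\tau]$. Akhiezer's factorization theorem \cite[Sect.~7.5]{Boas} states that such a function equals $|a|^2$ on the real line, with $a$ entire of exponential type at most $\tau$. By the Paley--Wiener theorem, $\hat a$ is supported in $[-\tau,\tau]$. Measuring the variable conjugate to $x$ on $a(x)e^{-ixt}$ therefore gives $t$ within $\tau$ with certainty. This is the ideal clock.

Represent the state of the system by its purification $e^{-iHt}\sqrt\rho$, with the Hilbert--Schmidt norm. Operations act by left multiplication. The change from $x$ to the total energy $E=x+H$ is unitary. It turns the system accompanied by $\sqrt f\,e^{-ixt}$, or by $a\,e^{-ixt}$, into
\[
e^{-iEt}\sqrt{f(E-H)}\sqrt\rho\qquad\mbox{or}\qquad e^{-iEt}a(E-H)\sqrt\rho .
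\]
Put $F(E)=\sqrt\rho\,f(E-H)\sqrt\rho$ and $G(E)=\sqrt\rho\,g(E-H)\sqrt\rho$. By Uhlmann's theorem \cite{Uhl}, a unitary $V(E)$ on the system brings the first matrix to squared distance
\[
b(E)=\Tr F+\Tr G-2\bigl\|\sqrt F\sqrt G\bigr\|_1
\]
from the second. It is obtained by polar decomposition, can be chosen measurably in $E$, and does not depend on $t$.

Our measurement applies $J$, changes to the variable $E$, applies $V(E)$, changes back, and reads the ideal clock. The ideal vector has no component on wrong outcomes. By (\ref{iso}) and the triangle inequality,
\begin{equation}\label{err}
\eps\le2\int c+2\int b(E)\,dE .
\end{equation}

\paragraph{The remaining distance.}
Work on the support of $\rho$, in its eigenbasis, and define the norm
\[
\|Y\|_\rho^2=\sum_{i,k}\frac{2|Y_{ik}|^2}{\lambda_i+\lambda_k}.
\]
Let $\varphi_*(E)=\min_{0\le x\le S}\varphi(E-x)$. Then $G\ge\varphi_*\rho/2$ by (\ref{pos}). Also $\varphi_*\ge c/C$ and $\int\varphi_*\le\int\varphi\le C$.

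By the theorem of Fuchs and Caves \cite{FC}, there are orthogonal projectors $\Pi_l$, summing to one, such that $b=\sum_l(\sqrt{F_l}-\sqrt{G_l})^2$ with $F_l=\Tr\,\Pi_lF$ and $G_l=\Tr\,\Pi_lG$. Put $Y=F-G$ and $\Theta=\sum_l\Pi_l(F_l-G_l)/G_l$. Then
\begin{equation}\label{chi}
b\le\sum_l\frac{(F_l-G_l)^2}{G_l}=2\Tr\,\Theta Y-\Tr\,G\Theta^2
\le2\Tr\,\Theta Y-\frac{\varphi_*}{2}\Tr\,\rho\Theta^2\le\frac{2\|Y\|_\rho^2}{\varphi_*}.
\end{equation}
The last step completes the square in each matrix element of $\Theta$.

For any operator $A$,
\begin{equation}\label{harm}
\|\sqrt\rho A\sqrt\rho\|_\rho^2\le2\sum_{i,k}\min(\lambda_i,\lambda_k)|A_{ik}|^2\le2\|A\|^2 .
\end{equation}
For $A=e^{-iHu}$ the middle expression is at most $8p(|u|)$, by (\ref{ns}).

Write $Y(E)=\sum_j\nu_jZ(E-jB)$, where
\[
Z(E)=\sqrt\rho\,(h_2-h_1)(E-H)\sqrt\rho
=\frac1{2\pi}\int D(u)\,(\hat\Lambda_2-\hat\Lambda_1)(u)\,e^{iEu}\,\sqrt\rho\,e^{-iHu}\sqrt\rho\;du .
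\]
The integrand vanishes unless $2\tau-1/X\le|u|\le1+1/X$, so only the separations in (\ref{main}) contribute. On this set $|u|\ge1/X$ and $D(u)\le C/(Bu)^2$. Consequently
\[
\|Z(E)\|_\rho\le CXB^{-2}\sqrt{p_*}.
\]

At most seven indices $j$ satisfy $|E-jB|\le3B$. For these, (\ref{env}) and $S\le B$ give $\nu_j\le X^{10}B\varphi_*(E)$. For all other indices, $|E-x-jB|\ge2B$ at every $x\in[0,S]$. By (\ref{tail}) and (\ref{harm}), these others contribute at most $Cc(E)$ in total to $\|Y(E)\|_\rho$. Since $B\ge X^{12}$,
\[
\|Y(E)\|_\rho\le CX^{-1}\sqrt{p_*}\,\varphi_*(E)+Cc(E).
\]
Now (\ref{chi}) gives $b\le CX^{-2}p_*\varphi_*+Cc$. Inserting this in (\ref{err}), we obtain $\eps\le CX^{-2}p_*+CX^{1-K}$. For large $X_0$ this implies (\ref{main}). $\Box$

\section{The best calendar of independent cycles}\label{calendar}

For a state $\rho$ of one cycle with $d$ harmonics, define
\[
q(\theta)=\Tr\bigl(\sqrt\rho\,e^{-i\theta\hat n}\sqrt\rho\,e^{i\theta\hat n}\bigr),\qquad
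\mathcal E(\rho)=-\frac1{2\pi}\int_0^{2\pi}\log q(\theta)\,d\theta .
\]
The function $q$ is an even trigonometric polynomial of degree at most $d-1$. It satisfies $0\le q\le1=q(0)$ and $|q'|\le d-1$.

The quantity $\mathcal E$ is the zero-rate expurgated exponent of quantum coding theory \cite{BH,Hol}, evaluated at uniformly distributed phases. In coding, one chooses a discrete set of signals, and two-level systems can then give zero error. A calendar must also work at all the intermediate times, and this forces the uniform average.

\begin{theorem}\label{best}
Fix $d\ge2$ and a state $\rho$ of one cycle.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is $R>0$ with the following property. Let $2<L\le e^{RN}$. Take $N$ cycles in the state $\rho^{\otimes N}$, with independent frequencies uniform on $[N/\tau,2N/\tau]$. With probability tending to one as $N\to\infty$, adding at most $\delta N$ guard cycles gives $\eps\le e^{-(\mathcal E(\rho)-\delta)N}$.
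\item[(ii)] Suppose that $\rho$ is pure, or has a real matrix in the energy basis. For every $\delta>0$ and all sufficiently large $L$ and $N$, the state $\rho^{\otimes N}$ with any frequencies, accompanied by any $n$ further two-level cycles in a product state, has $\eps\ge5^{-n}e^{-(\mathcal E(\rho)+\delta)N}$.
\item[(iii)] If $L>8$, any $N$ independent cycles with $d$ harmonics have
\[
\eps\ge\frac14\,4^{-(d-1)N/s},\qquad s=1-2L^{-1/3}.
\]
\end{enumerate}
Consequently, if $L\to\infty$ and $\log L=o(N)$, the infimum of $\eps$ over all calendars of $N$ independent cycles with $d$ harmonics, guards included, is
\begin{equation}\label{law}
4^{-(d-1)N+o(N)}.
\end{equation}
\end{theorem}

\noindent\emph{Proof of (i).} As $\alpha\downarrow0$, the quantity $\alpha^{-1}\log\int q^\alpha\,d\theta/2\pi$ tends to $-\mathcal E$. Fix $\alpha>0$ with $\int q^\alpha\,d\theta/2\pi<e^{-\alpha(\mathcal E-\delta/2)}$, and put $R=\min(\alpha\delta/4,\delta/100)$.

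Cover $[\tau,2T]$ by a grid of spacing at most $\tau/N^2$, with at most $2LN^2+1$ points. At a grid point $u$, the phases $\omega_ju$ modulo $2\pi$ are independent, with densities at most $(1+2\pi/N)/2\pi$. Markov's inequality for the $\alpha$-th power gives, for large $N$,
\[
\Pr\Bigl(\prod_j\bigl(q(\omega_ju)+2d/N\bigr)\ge e^{-(\mathcal E-\delta)N}\Bigr)\le e^{-\alpha\delta N/2}.
\]
By the union bound, with probability tending to one this happens at no grid point. Passing from any $u$ to the nearest grid point changes each $q(\omega_ju)$ by at most $2d/N$. So (\ref{ns}) gives $p(u)\le\frac12e^{-(\mathcal E-\delta)N}$ on all of $[\tau,2T]$.

Here $ST\le2(d-1)N^2L$. Apply Theorem~\ref{read} with $X=e^{2RN}$ and $K=2+\lceil(\mathcal E+1)/2R\rceil$. The extra error is at most $e^{-(\mathcal E+1)N}$. The number of guards is at most $2K+73RN\le\delta N$ for large $N$.

\medskip
\noindent\emph{An average over separations.} By the Fej\'er--Riesz theorem, $q(\theta)=|O(e^{i\theta})|^2$ with
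\[
O(z)=\prod_{l=1}^{d-1}\frac{1-z_lz}{1-z_l},\qquad|z_l|\le1,\quad z_l\ne1 .
\]
We have $2\log|O(0)|=-\mathcal E$. For $y>0$, Poisson's formula gives
\begin{equation}\label{poisson}
\frac2\pi\int_0^\infty\frac{y\,\log q(\omega u)}{y^2+u^2}\,du=2\log|O(e^{-|\omega|y})| .
\end{equation}
For $0\le r\le1$ we have $|1-z_l|\le|1-z_lr|+(1-r)\le2|1-z_lr|$. Thus (\ref{poisson}) is at least $-(d-1)\log4$, whatever the state and the frequency.

Next consider $\beta(v)=2\log|O(e^{-v})|+\mathcal E$. It is continuous on $[0,\infty)$ and decays exponentially. If $\mathcal E>0$, it is positive near zero. If $\mathcal E=0$, it vanishes identically. In both cases $C_\rho=\int_0^\infty\max(0,-\beta(v))\,dv/v$ is finite.

Average the probability density in (\ref{poisson}) over $\log y$, uniformly for $\tau L^{1/3}\le y\le\tau L^{2/3}$. The resulting measure gives mass at least $s=1-2L^{-1/3}$ to $(2\tau,T]$. Let $\mu$ be its normalized restriction to that interval. Since $\log q\le0$, we obtain for every $\omega$
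\begin{equation}\label{avg}
\int\log q(\omega u)\,d\mu(u)\ge-\frac1s\min\Bigl\{(d-1)\log4,\ \mathcal E(\rho)+\frac{3C_\rho}{\log L}\Bigr\}.
\end{equation}
The measure $\mu$ depends on neither the state nor the frequency, and $\eps\ge\int p\,d\mu$ by (\ref{two}).

\medskip
\noindent\emph{Proof of (iii).} The error $p(u)$ is concave in the state, so it suffices to bound $\int p\,d\mu$ for pure product states. For these, (\ref{ns}) reads $p(u)\ge\frac14\prod_jq_j(\omega_ju)$. Jensen's inequality and (\ref{avg}) give the claim.

\medskip
\noindent\emph{Proof of (ii).} By concavity the additional cycles may be taken pure. A pure state can be made real by rephasing the energy basis, so we assume $\rho$ real and choose real eigenvectors. Then $e^{-i\theta\hat n}$ is a symmetric matrix in the eigenbasis of $\rho$.

Let $Q(u)=\prod_jq_j(\omega_ju)$, the product running over all cycles. When $Q(u)>0$, the sum in (\ref{ns}) equals $Q(u)\langle e^{-|W|/2}\rangle$. Here $W=\log(\lambda_i/\lambda_k)$ refers to the eigenvalues of the joint state, and the average uses weights proportional to $\sqrt{\lambda_i\lambda_k}\,|\langle i|e^{-iHu}|k\rangle|^2$.

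These weights factorize over the cycles, and the pure cycles contribute nothing to $W$. So $W$ is a sum of $N$ independent terms. Each is symmetric about zero and bounded by a constant $\ell$ depending only on $\rho$. Hence $\langle|W|\rangle\le\ell\sqrt N$, and $p(u)\ge\frac14Q(u)e^{-\ell\sqrt N/2}$. Jensen's inequality and (\ref{avg}) now give
\[
\eps\ge\frac14\,4^{-n/s}\exp\Bigl[-\frac Ns\Bigl(\mathcal E+\frac{3C_\rho}{\log L}\Bigr)-\frac{\ell\sqrt N}2\Bigr],
\]
which proves (ii).

\medskip
\noindent\emph{Proof of (\ref{law}).} The lower bound is (iii). For the upper bound, take the pure state with binomial level probabilities $2^{1-d}\binom{d-1}{k}$. It has $q(\theta)=\cos^{2(d-1)}(\theta/2)$ and $\mathcal E=(d-1)\log4$. Apply (i) to $\lfloor N/(1+\delta)\rfloor$ cycles, place the guards in two adjacent levels of the remaining cycles, and let $\delta\to0$. $\Box$

\medskip
The guards make a large difference. Without them, for sufficiently fast cycles, Proposition~\ref{edge} limits the binomial state to the exponent $(d-1)\log2$, which is half the optimum. It limits flat superpositions to $\log d$. It limits the variance-optimal sine states \cite{BDM}, used in \cite{CRT}, to $3\log d$, because their lowest level has probability at least $2/d^3$. The optimal exponent instead grows linearly with $d$.

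The theorem also covers noise. A two-level cycle of visibility $v$, with $\rho=(1+v\sigma_x)/2$, has $q(\theta)=\frac12[1+\sqrt{1-v^2}+(1-\sqrt{1-v^2})\cos\theta]$. Its exact exponent, in the sense of (i) and (ii), is
\[
\mathcal E=2\log\frac{2}{1+(1-v^2)^{1/4}} .
\]

\section{Clock modulation}

In \cite{Dolce} interactions appear as modulations of the periods. The lower bounds of Theorem~\ref{best} do depend on the periods being constant, as a Gray code shows.

Divide $[0,T]$ into $2^N-1$ equal intervals, and start $N$ two-level cycles in equal superpositions. In each interval, let exactly one phase advance by $\pi$, in the order given by the code. Measure every cycle in the basis of the phases $0$ and $\pi$. The result is always the code word of one of the two endpoints of the current interval. Hence $\eps=0$ as soon as $2^N-1\ge L$. A prescribed modulation can thus make the reading certain, whereas by Theorem~\ref{best}(iii) no finite set of free independent cycles can do so when $L>8$.

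\section{Conclusion}

If separated instants of a finite quantum system can be told apart in pairs, then a small set of guard cycles allows time to be read over the whole span with essentially the same reliability. For independent cycles this gives the exact law (\ref{law}), attained with generic frequencies.

Exponentially many instants can be labelled with an exponent arbitrarily close to the optimum. We have not determined the exact exponent at a fixed positive value of $N^{-1}\log L$, nor the exponent of identical clocks without guards. The measurement we construct is collective, and we make no claim about its efficiency.

\end{document}
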